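\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[equation]{Problem}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem*{notation}{Notation}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ten}{Ten}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Maps}{Maps}

\begin{document}

\title{Brauer relations of higher height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Tornehave and Bouc, the relations between permutation
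characters of $p$-groups all come from a short list of subquotients.
We prove that this has no analogue for the characters of
Hopkins--Kuhn--Ravenel of any height $n\ge 2$: every $p$-group must be
involved in a member of such a list, even if bounded denominators are
allowed. More generally, we determine all classes of $p$-groups that can
take the place of the cyclic groups in the Tornehave--Bouc theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $G$ a finite $p$-group and $A(G)$ its Burnside ring.
For a virtual $G$-set $X\in A(G)$ and a subgroup $S$ of $G$, the
\emph{mark} $\phi_S(X)\in\Z$ counts the points of $X$ fixed by $S$.
The marks of
$$
  \Theta=\sum_i\,[G/H_i]-\sum_j\,[G/H'_j]
$$
vanish at all cyclic subgroups exactly when
$\bigoplus_i\Q[G/H_i]\cong\bigoplus_j\Q[G/H'_j]$, and $\Theta$ is then
called a Brauer relation. The simplest one lives on $E=C_p\times C_p$:
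\begin{equation}\label{theta2}
  \Theta_E=[E/1]-\sum_{|C|=p}[E/C]+p\,[E/E].
\end{equation}

Relations can be inflated from quotients and induced from subgroups, and
very few are needed to obtain all the others.

\begin{theorem}[Tornehave \cite{Tor}, Bouc \cite{BoD}]
\label{TB}
Every Brauer relation in a $p$-group is a $\Z$-linear combination of
relations induced and inflated from subquotients isomorphic to
$C_p\times C_p$, the Heisenberg group of order $p^3$, or a dihedral
$2$-group.
\end{theorem}

\noindent
This is an ingredient in Bouc's determination of the Dade group, and in
the classification of Brauer relations in all finite groups by Bartel and
Dokchitser \cite{BD}. Bartel and Spencer \cite{BS} extend part of that
classification from representation rings to general Green functors with
inflation, but $p$-groups have to be treated separately for each functor.

Ordinary characters are the case $n=1$ of the characters of height $n$ of
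Hopkins, Kuhn and Ravenel, which are functions on $n$-tuples of commuting
elements. The character of a $G$-set counts the common fixed points of
such a tuple. So let us say that $\Theta$ is a \emph{relation of height
$n$} if its marks vanish at all abelian subgroups of rank at most $n$.
These relations form the kernel of the map
$$
  A(G)\longrightarrow E_n^0(BG)[\tfrac1p]
$$
to Morava $E$-theory (\cite{HKR} Thms.\ C and D), and they give the
chromatic filtration of the Burnside ring, see Szymik \cite{Szy}. We also
allow $n=\infty$, meaning that the marks vanish at all abelian subgroups.

\begin{problem}
\label{prob}
Is there an analogue of Theorem \ref{TB} at height $n\ge2$?
\end{problem}

As far as we know, this has been open for every $p$ and $n\ge2$. If $p$
is inverted the answer is yes, and subquotients of nilpotency class at
most $2$ with at most $n+1$ generators suffice
(Proposition \ref{rational}). Integrally, we show that the answer is no,
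however generously the question is interpreted.

\begin{theorem}[see Theorem \ref{main} and Corollary \ref{primitive}]
\label{iheight}
Let $R$ be a $p$-group and $k\ge0$. There is a $p$-group $G$ and a
relation $\Theta\in A(G)$ of height $\infty$ such that $p^k\Theta$ is not
a $\Z$-linear combination of relations of height $2$ induced and inflated
from subquotients that do not involve $R$.

In particular, for $2\le n\le\infty$, every $p$-group is involved in a
$p$-group that has a primitive relation of height $n$.
\end{theorem}

\noindent
Here a group \emph{involves} $R$ if it has a subquotient isomorphic to
$R$, and a relation is \emph{primitive} if it is not a $\Z$-linear
combination of relations of the same kind that come from proper
subquotients.

Abelian groups play no special role in this. By a \emph{class} we mean a
non-empty collection $\cF$ of finite $p$-groups, closed under
isomorphisms, subgroups and quotients. It is \emph{proper} if it omits
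some $p$-group. The group of \emph{$\cF$-relations} in $G$ is
$$
  K_\cF(G)=\{X\in A(G)\mid \phi_S(X)=0\text{ for all }S\le G
  \text{ with }S\in\cF\}.
$$
We say that the $\cF$-relations are \emph{generated by} a class $\cC$ if,
for every $G$, the group $K_\cF(G)$ is spanned by $\cF$-relations induced
and inflated from subquotients in $\cC$. Apart from two degenerate cases,
Theorem \ref{TB} turns out to be the only result of its kind.

\begin{theorem}[$=\,$Theorem \ref{classification}]
\label{iclassification}
The $\cF$-relations are generated by a proper class if and only if $\cF$
consists of the trivial group, of all cyclic $p$-groups, or of all
$p$-groups.
\end{theorem}

In the remaining cases generation still fails if we allow bounded
denominators, products and tensor induction (Theorem \ref{main}).

The obstruction is the $p$-adic valuation of a single mark. Suppose $S$
is normal in $G$, and $S\notin\cF$. A relation induced from a proper
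subgroup has mark divisible by $p^2$ at $S$. A relation inflated from a
quotient in which the image of $S$ lies in $\cF$ has mark $0$ there. So
we need a relation with mark $p$ at $S$, in a group where $S$ collapses
in all small quotients. For Theorem \ref{iheight} it is the pullback of
\eqref{theta2} to a central product of a non-abelian group $S$ of order
$p^3$ with a large group $P$. They are glued along a central element of
$P$ that is a product of commutators but not a commutator. This device is
familiar from the work of Saltman \cite{Sal} and Bogomolov \cite{Bog} on
unramified Brauer groups.

We bound the valuations in \S2 and construct the groups in \S3. The
classification and Examples \ref{ex1}--\ref{ex3} are in \S4. Our groups
$G$ are non-abelian, and we do not address the question of which
subquotients are needed when $G$ itself is required to be abelian.

\begin{notation}
The prime $p$ is fixed, and may be $2$. Groups are finite $p$-groups
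unless stated otherwise. We write

\smallskip\noindent
\begin{tabular}{ll}
$\Phi(G)$ & the Frattini subgroup, generated by $p$th powers and
            commutators\\
$N_G(S)$ & the normaliser of $S$ in $G$\\
$f^*$ & pullback $A(G)\to A(G')$ along a homomorphism $f:G'\to G$\\
$\Ind_H^G$ & induction $A(H)\to A(G)$\\
$\Ten_H^G$ & tensor induction $A(H)\to A(G)$, extending
             $X\mapsto\Maps_H(G,X)$.
\end{tabular}
\smallskip

\noindent
We use the following standard facts, see \cite{BoB} Ch.\ 2 and \S11.2.
The marks are ring homomorphisms, and $\phi_S(X)\equiv\phi_1(X)\bmod p$.
They embed $A(G)$ into the ring of $\Z$-valued functions on conjugacy
classes of subgroups, and $|G|$ kills the cokernel. Finally,
\begin{align}
  \phi_S(f^*X)&=\phi_{f(S)}(X),\label{pull}\\
  \phi_S(\Ind_H^GX)&=\sum_{\substack{SgH\in S\backslash G/H\\
      g^{-1}Sg\le H}}\phi_{H\cap g^{-1}Sg}(X),\label{ind}\\
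  \phi_S(\Ten_H^GX)&=\prod_{SgH\in S\backslash G/H}
      \phi_{H\cap g^{-1}Sg}(X).\label{ten}
\end{align}
In particular, $K_\cF(G)$ is an ideal, and all three operations take
$\cF$-relations to $\cF$-relations.
\end{notation}

\section{Valuations of marks}

Fix two classes $\cF$ and $\cC$. Let $J(G)\subseteq A(G)$, for varying
$G$, be the smallest family of ideals that is stable under pullback,
induction and tensor induction, and such that $J(C)\supseteq K_\cF(C)$
for all $C\in\cC$. Thus $J(G)$ contains every $\cF$-relation induced and
inflated from a subquotient in $\cC$.

For $S\le G$, say that a subgroup $T\le N_G(S)$ \emph{detects} $S$ if
there is a homomorphism $f:T\to C$ with $C\in\cC$ and
$f(S\cap T)\notin\cF$. Put
$$
  e(G,S)=\min\bigl\{\ord_p[N_G(S):ST]\bigm| T\text{ detects }S\bigr\},
$$
with $\min\emptyset=\infty$. This depends only on the conjugacy class of
$S$. We will show that it bounds the marks of everything in $J$.

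\begin{theorem}
\label{valuation}
For all $X\in J(G)$ and all $S\le G$,
$$
  \ord_p\phi_S(X)\ \ge\ 1+e(G,S).
$$
\end{theorem}

\begin{proof}
The elements of $A(G)$ that satisfy these inequalities form an ideal
$J'(G)$. It is enough to check that $J'$ has the properties that
define $J$.

Let $C\in\cC$, $X\in K_\cF(C)$ and $S\le C$. If $S\in\cF$ then
$\phi_S(X)=0$. Otherwise $N_C(S)$ detects $S$ through its inclusion in
$C$, so $e(C,S)=0$, while $\phi_S(X)\equiv\phi_1(X)=0\bmod p$. Hence
$X\in J'(C)$.

Stability under pullback follows from \eqref{pull} and
Lemma \ref{lempull} below.

Now let $H\le G$, $X\in J'(H)$ and $S\le G$. The group $N_G(S)$ acts on
$S\backslash G/H$ by left multiplication, and the number
$$
  a=\phi_{H\cap g^{-1}Sg}(X)
$$
is constant on the orbit of $SgH$. Write $p^j$ for the length of this
orbit and $e_0=e(H,H\cap g^{-1}Sg)$, so that $\ord_pa\ge 1+e_0$. The orbit
contributes either $0$ or $p^ja$ to the sum \eqref{ind}, and it
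contributes $a^{p^j}$ to the product \eqref{ten}. Since
$p^j(1+e_0)\ge1+j+e_0$, each of these has valuation at least $1+j+e_0$.
By Lemma \ref{lemind} below this is at least $1+e(G,S)$. So $\Ind_H^GX$
and $\Ten_H^GX$ lie in $J'(G)$.
\end{proof}

\begin{lemma}
\label{lempull}
If $h:G'\to G$ is a homomorphism and $S'\le G'$, then
$e(G',S')\le e(G,h(S'))$.
\end{lemma}

\begin{proof}
Put $S=h(S')$, and note that $h$ maps $N_{G'}(S')$ into $N_G(S)$. Suppose
$T$ detects $S$ through $f$, and let $T'=h^{-1}(T)\cap N_{G'}(S')$. Then
$h(S'\cap T')=S\cap T$, so $T'$ detects $S'$ through $f\circ h$. Moreover
$S'T'=h^{-1}(ST)\cap N_{G'}(S')$, whence
$[N_{G'}(S'):S'T']\le[N_G(S):ST]$.
\end{proof}

\begin{lemma}
\label{lemind}
Let $S,H\le G$, and let $p^j$ be the length of the $N_G(S)$-orbit of a
double coset $SgH$. Then
$$
  e(G,S)\le j+e(H,H\cap g^{-1}Sg).
$$
\end{lemma}

\begin{proof}
After conjugating $S$, we may take $g=1$. Write
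$$
  L=N_G(S),\qquad L_0=L\cap H,\qquad S_0=S\cap H,
$$
so that $S_0\le L_0\le N_H(S_0)$. The stabiliser of $SH$ in $L$ is
$L\cap SH=SL_0$, and therefore $[L:SL_0]=p^j$.

Suppose $T\le N_H(S_0)$ detects $S_0$ in $H$, and let $T_1=T\cap L_0$.
Then $S\cap T_1=S_0\cap T$, so $T_1$ detects $S$ in $G$. As
$S_0T_1=S_0T\cap L_0$, we get
$$
  [L:ST_1]=p^j\,[SL_0:ST_1]\le p^j\,[L_0:S_0T_1]
  \le p^j\,[N_H(S_0):S_0T].
$$
\end{proof}

\section{Relations in central products}

We now construct relations that violate the bound of
Theorem \ref{valuation}, keeping the notation of \S2.

\begin{theorem}
\label{main}
Suppose $\cF$ is not the class of trivial groups, of all cyclic
$p$-groups or of all $p$-groups. Let $\cC$ be any proper class and
$k\ge0$. Then there is a $p$-group $G$ and a relation
$\Theta\in K_\cF(G)$ with $p^k\Theta\notin J(G)$.

If $\cF$ is the class $\cA_n$ of abelian groups of rank at most $n$, with
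$2\le n\le\infty$, then $\Theta$ may be chosen of height $\infty$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemS} below, there is a group $S\notin\cF$ with at most two
generators, and a central element $s\in\Phi(S)$ of order $p$ with
$S/\langle s\rangle\in\cF$. When $\cF=\cA_n$, we take for $S$ a
non-abelian group of order $p^3$ and for $s$ a generator of its centre.

Choose a group $R\notin\cC$, define $m$ by $p^m=p^k|S|$, and let $P$ and
$z$ be given by Lemma \ref{lemP} below for this $R$ and $m$. Set
$$
  G=(S\times P)/\langle(s,z^{-1})\rangle.
$$
We view $S$ and $P$ as normal subgroups of $G$, in which $s=z$.

The group $E=S/\Phi(S)$ is elementary abelian of rank $d\in\{1,2\}$. As
$s\in\Phi(S)$, the first projection induces a homomorphism $\pi:G\to E$.
Define $\Theta_E$ by \eqref{theta2} if $d=2$, and as $p\,[E/E]-[E/1]$ if
$d=1$. In both cases its mark is $p$ at $E$ and $0$ at all proper
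subgroups. So $\Theta=\pi^*\Theta_E$ has marks
\begin{equation}\label{marks}
  \phi_H(\Theta)=
  \begin{cases} p&\text{if }\pi(H)=E,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\emph{$\Theta$ is a relation.} Suppose $H\le G$ and $\pi(H)=E$. Pick $d$
elements $(x_i,a_i)$ of $S\times P$ whose images in $G$ lie in $H$ and
map to a basis of $E$, and let $\tilde H\le S\times P$ be the group that
they generate. By Burnside's basis theorem $\tilde H$ maps onto $S$, and
the kernel of $\tilde H\to E$ is $\Phi(\tilde H)$. If $\tilde H$
contained $(s,z^{-1})$, this element would therefore lie in
$\Phi(\tilde H)$. Projecting to $P$, we would find $z$ in the Frattini
subgroup of the group generated by the $a_i$, contrary to
Lemma \ref{lemP}(1).

Hence $\tilde H$ embeds in $H$. So $H$ involves $S$, and $H\notin\cF$. By
\eqref{marks}, $\Theta\in K_\cF(G)$. If $S$ is non-abelian then so is
every such $H$, and $\Theta$ has height $\infty$.

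\emph{$p^k\Theta$ is not in $J(G)$.} Since
$\phi_S(p^k\Theta)=p^{k+1}$, by Theorem \ref{valuation} it suffices to
prove that $e(G,S)>k$. Suppose instead that $T$ detects $S$ through
$f:T\to C\in\cC$, and that $[G:ST]\le p^k$. Then $[G:T]\le p^m$.

If $z\notin T$, or if $z\in T$ and $f(z)=1$, then $f(S\cap T)$ is a
subquotient of $S/\langle s\rangle$. It then lies in $\cF$, which is not
the case. So $z\notin\ker f$. Apply Lemma \ref{lemP}(2) to $T\cap P$,
which has index at most $p^m$ in $P$, and to its normal subgroup
$\ker f\cap P$. It shows that $f(T\cap P)\le C$ involves $R$. This
contradicts $R\notin\cC$.
\end{proof}

\begin{lemma}
\label{lemS}
For $\cF$ as in Theorem \ref{main}, there is a group $S\notin\cF$ with at
most two generators, and a central element $s\in\Phi(S)$ of order $p$,
such that $S/\langle s\rangle\in\cF$.
\end{lemma}

\begin{proof}
If $C_p\times C_p\notin\cF$, then all groups in $\cF$ are cyclic. By
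assumption, $\cF$ consists of the cyclic groups of order at most $p^a$
for some $a\ge1$, and we take $S=C_{p^{a+1}}$.

Suppose $C_p\times C_p\in\cF$, and pick $Q\notin\cF$. The free group $F$
on two generators has a normal subgroup $F_1$ of index $p^j$ for every
$j$. It is free of rank $p^j+1$, so it maps onto $Q$ when $j$ is large.
The intersection $F_2$ of the finitely many $F$-conjugates of the kernel
has $p$-power index in $F_1$. Thus $F/F_2$ is a two-generator $p$-group
that involves $Q$, and it is not in $\cF$.

Let $S$ have the smallest order among the groups outside $\cF$ with at
most two generators. Its proper quotients lie in $\cF$. It is not a
quotient of $C_p\times C_p$, so $\Phi(S)$ is a non-trivial normal
subgroup, and contains a central element of order $p$.
\end{proof}

\begin{lemma}
\label{lemP}
For every $p$-group $R\ne1$ and $m\ge0$, there is a $p$-group $P$ with a
central element $z$ of order $p$ such that
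\begin{enumerate}
\item $z\notin\Phi(\langle a_1,a_2\rangle)$ for all $a_1,a_2\in P$;
\item if $T\le P$ has index at most $p^m$, and $N$ is a normal subgroup
of $T$ with $z\notin N$, then $T/N$ involves $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma=R^{m+1}$ and $r=|\Gamma|+1$. Take an $\F_p$-vector space $V$
with a basis $x_1,\dots,x_r,y_1,\dots,y_r$, and set
$$
  M=\Maps(\Gamma,V)=\F_p[\Gamma]\otimes V,\qquad Z=V\otimes V.
$$
Let $\Gamma$ act on $M$ by translations and trivially on $Z$. The
bilinear map
$$
  b:M\times M\longrightarrow Z,\qquad
  b(u,v)=\sum_{\gamma\in\Gamma}u(\gamma)\otimes v(\gamma)
$$
is $\Gamma$-invariant. So $\Gamma$ acts on the group $B=M\times Z$ with
multiplication
$$
  (u,\alpha)(v,\beta)=(u+v,\ \alpha+\beta+b(u,v)).
$$
The commutator of $(u,\alpha)$ and $(v,\beta)$ is the element
$c(u,v)=b(u,v)-b(v,u)$ of $Z$. Define
$$
  P=B\rtimes\Gamma,\qquad
  z=\sum_{i=1}^r(x_i\otimes y_i-y_i\otimes x_i)\in Z.
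$$
The subgroup $Z$ is elementary abelian and central in $P$, and the tensor
$z$ has rank $2r$.

(1) For a subspace $U\subseteq V$, consider the subgroup
$$
  P_U=\bigl(\Maps(\Gamma,U)\times(U\otimes U)\bigr)\rtimes\Gamma
$$
of $P$. Let $U$ be spanned by the values of the $M$-components of $a_1$
and $a_2$. Then $\dim U\le2|\Gamma|<2r$ and $a_1,a_2\in P_UZ$. All $p$th
powers and commutators of elements of $P_UZ$ lie in $P_U$, so
$$
  \Phi(\langle a_1,a_2\rangle)\cap Z\ \subseteq\ P_U\cap Z=U\otimes U.
$$
This space contains no tensor of rank $2r$.

(2) We claim that $N\le B$. As $N\cap Z$ is a subspace of $Z$ that does
not contain $z$, there is a linear form $\lambda$ on $Z$ with
$\lambda(N\cap Z)=0$ and $\lambda(z)\ne0$. The alternating form
$$
  \omega(x,y)=\lambda(x\otimes y-y\otimes x)
$$
on $V$ satisfies $\sum_i\omega(x_i,y_i)=\lambda(z)\ne0$, so it has rank
at least $2$.

Suppose $g\in N$ has image $\gamma\ne1$ in $\Gamma$, and consider the
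bilinear form
$$
  \psi(u,v)=\lambda\bigl(c((\gamma-1)u,v)\bigr)
$$
on $M=\F_p[\Gamma]\otimes V$. It is the tensor product of $\omega$ with
the form $\langle(\gamma-1)\,\cdot\,,\,\cdot\,\rangle$, where
$\langle\,,\rangle$ is the standard pairing on $\F_p[\Gamma]$. The kernel
of $\gamma-1$ on $\F_p[\Gamma]$ has dimension
$[\Gamma:\langle\gamma\rangle]\le|\Gamma|/2$. Therefore
$$
  \operatorname{rank}\psi\ \ge\ |\Gamma|\ \ge\ 2^{m+1}\ >\ 2m.
$$

On the other hand, the image $M_T$ of $T\cap B$ in $M=B/Z$ has
codimension at most $m$. Let $t,t'\in T\cap B$ have images $u,v$ in $M$.
As $N$ is normal in $T$, the element $gtg^{-1}t^{-1}$ lies in $N\cap B$,
and its image in $M$ is $(\gamma-1)u$. Its commutator with $t'$ is
$c((\gamma-1)u,v)$, and this lies in $N\cap Z$. So $\psi$ vanishes on
$M_T\times M_T$, which forces $\operatorname{rank}\psi\le2m$. This
contradiction proves the claim.

It follows that $T/N$ maps onto the image $\Delta$ of $T$ in $\Gamma$.
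Let $\Gamma_i\le\Gamma$ be the product of the first $i$ copies of $R$.
The groups $(\Delta\cap\Gamma_i)/(\Delta\cap\Gamma_{i-1})$ for
$1\le i\le m+1$ embed in $R$, and the product of their indices is
$[\Gamma:\Delta]\le p^m$. So one of them is the whole of $R$.
\end{proof}

\section{The classification}

\begin{theorem}[$=\,$Theorem \ref{iclassification}]
\label{classification}
The $\cF$-relations are generated by a proper class if and only if $\cF$
consists of the trivial group, of all cyclic $p$-groups, or of all
$p$-groups.
\end{theorem}

\begin{proof}
Theorem \ref{main} with $k=0$ rules out every other $\cF$. If $\cF$
contains all $p$-groups, then $K_\cF=0$. If it is the class of cyclic
groups, then metabelian groups suffice, by Theorem \ref{TB}.

Finally, if $\cF$ is trivial then $K_\cF(G)$ is spanned by the elements
$[G/H]-[G:H]\,[G/G]$. Refining $H\le G$ to a chain with steps of index
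$p$, we can write these in terms of the relations $[G/H']-p\,[G/H'']$
with $H'\triangleleft H''$ of index $p$, which come from $C_p$.
\end{proof}

\begin{corollary}
\label{primitive}
For any other class $\cF$, every $p$-group $R$ is involved in a $p$-group
that has a primitive $\cF$-relation.
\end{corollary}

\begin{proof}
We may assume that $R\ne1$. The groups that do not involve $R$ form a
proper class $\cC$. Let $G$ be a group of smallest order for which
$K_\cF(G)$ is not spanned by relations from subquotients in $\cC$. Then
$G\notin\cC$. By minimality, all relations that come from proper
subquotients of $G$ do lie in this span, so $G$ has a primitive relation.
\end{proof}

The first part of Theorem \ref{iheight} is Theorem \ref{main} for
$\cF=\cA_2$ and the same class $\cC$. The second part is the corollary
for $\cF=\cA_n$.

The unbounded denominators in Theorem \ref{main} are the only
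obstruction:

\begin{proposition}
\label{rational}
Let $\cF$ be a proper class, and let $\cC$ consist of the groups that
have a normal subgroup of order at most $p$ with quotient in $\cF$. Then
$\cC$ is a proper class, and for every $G$ the $\cF$-relations induced
and inflated from subquotients in $\cC$ span a subgroup of $p$-power
index in $K_\cF(G)$.
\end{proposition}

\begin{proof}
Clearly $\cC$ is a class. If $Q\notin\cF$ then $Q\times Q\notin\cC$,
since a subgroup of order at most $p$ meets one of the two factors
trivially.

Every subgroup $H\notin\cF$ of $G$ has a quotient $\bar H\notin\cF$ of
smallest order, and $\bar H\in\cC$. Take the element of $A(\bar H)$ with
mark $|\bar H|$ at $\bar H$ and $0$ elsewhere. It is an $\cF$-relation.
Inflate it to $H$ and induce it to $G$. The result has mark
$[N_G(H):H]\,|\bar H|$ at $H$, and mark $0$ at subgroups that are not
conjugate to a subgroup of $H$. As $H$ runs over the conjugacy classes of
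subgroups outside $\cF$, these marks form a triangular matrix with powers
of $p$ on the diagonal. So our relations already span a subgroup of
$p$-power index among all $\Z$-valued functions on these classes, and the
latter contain $K_\cF(G)$.
\end{proof}

\begin{remark}
The groups $K_\cF$ account for all kernels with the formal properties of
the kernel of linearisation. Indeed, suppose $I(G)\subseteq A(G)$ is a
family of ideals, stable under pullback, induction and tensor induction,
with $I(1)=0$ and all $A(G)/I(G)$ torsion-free. Let $\cF$ consist of the
groups $S$ with $\phi_S(I(S))=0$. It is a class by \eqref{pull} and
\eqref{ten}, and $I\subseteq K_\cF$ by restriction. For $H\notin\cF$, the
ideal $I(H)$ contains an element whose only non-zero mark is at $H$.
Inducing these shows that $I(G)$ has finite index in $K_\cF(G)$, so the
two are equal.
\end{remark}

We end with some examples. The first two use a simple form of
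Theorem \ref{valuation}. Suppose $G$ has cyclic centre, with subgroup $Z$
of order $p$, and $S\ge Z$ is a normal subgroup with $S/Z\in\cF$. Then
\begin{equation}\label{test}
  \Theta\in K_\cF(G),\quad \ord_p\phi_S(\Theta)=1
  \qquad\Longrightarrow\qquad\Theta\text{ is primitive.}
\end{equation}
Indeed, every proper quotient of $G$ kills $Z$, so inflated relations have
mark $0$ at $S$. For $H<G$ and $X\in K_\cF(H)$, the mark of $\Ind_H^GX$
at $S$ is $0$ or $[G:H]\,\phi_S(X)$, a multiple of $p^2$.

\begin{example}
\label{ex1}
Let $\cF$ be the class of cyclic groups and $G$ the Heisenberg group of
order $p^3$, with centre $Z$. Two non-conjugate non-central subgroups
$H,H'$ of order $p$ give the relation
$$
  \Theta=[G/H]-[G/HZ]-[G/H']+[G/H'Z].
$$
Its mark at $S=HZ$ is $-p$, so \eqref{test} recovers the known fact that
this group cannot be dropped from Theorem \ref{TB}. Here $\Phi(S)=1$, so
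there is no element $s$ to glue along as in \S3. This is why height $1$
escapes Theorem \ref{main}.
\end{example}

\begin{example}
\label{ex2}
Let $p$ be odd and $\cF$ the class of elementary abelian groups. Let $G$
be the central product of $S=C_{p^2}$ with an extraspecial group $P$ of
exponent $p$. All elements outside $P$ have order $p^2$, so
$$
  \Theta=p\,[G/G]-[G/P]
$$
is an $\cF$-relation. The centre of $G$ is $S$, and $\phi_S(\Theta)=p$.
By \eqref{test}, $\Theta$ is primitive, however large $P$ is.
\end{example}

\begin{example}
\label{ex3}
Let $p$ be odd and $\cF=\cA_n$ with $n\ge2$. Then subquotients of
unbounded rank are needed already for groups $G$ of exponent $p$ and
nilpotency class $2$. To see this, fix $k$ and $d$, and let $\cC$ be the
class of groups all of whose subgroups have at most $d$ generators. Put
$m=k+3$, and construct $B$ and $z$ as in Lemma \ref{lemP}, with $\Gamma$
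replaced by a set of size $t>m+d/2$. The group $B$ has exponent $p$ and
class $2$, and it satisfies part (1) of the lemma by the same proof.

Suppose $T\le B$ has index at most $p^m$, and $N$ is normal in $T$ with
$z\notin N$. With $\lambda$ and $M_T$ as in the lemma, the alternating
form $\lambda\circ c$ has rank at least $2t$ on $M$, and so at least
$2t-2m>d$ on $M_T$. The image of $N$ lies in its radical on $M_T$, so
$T/N\notin\cC$. The proof of Theorem \ref{main} now applies to the
central product $G$ of $B$ with the Heisenberg group $S$. It shows that
the pullback $\Theta$ of \eqref{theta2} to $G$ is a relation of height
$\infty$, and that $p^k\Theta\notin J(G)$.
\end{example}

\end{document}
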